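\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
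\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Birational selfmaps over non-closed fields]{Finite groups of birational selfmaps over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field of characteristic zero, we determine the threefolds whose group of birational selfmaps is not Jordan. We also obtain a criterion in arbitrary dimension when the maximal rationally connected fibration has fibers of dimension at most two, and settle the case of real fourfolds.
\end{abstract}

\maketitle

\section{Introduction}

A group is called \emph{Jordan} if its finite subgroups contain normal abelian subgroups of bounded index. J.-P.\,Serre \cite{Serre} observed that the plane Cremona group in characteristic zero has this property. The same is true for the group $\Bir(X)$ of birational selfmaps of any rationally connected or non-uniruled variety~$X$, see \cite{PS14} and \cite{Birkar}. In the opposite direction, Yu.\,Zarhin \cite{Zarhin} used theta groups to show that $\Bir(E\times\PP^1)$ is not Jordan for a complex elliptic curve $E$, and by V.\,Popov \cite{Popov} there are no other examples among complex surfaces. Dimension three was treated by Yu.\,Prokhorov and C.\,Shramov.

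\begin{theorem}[{\cite[Theorem~1.8]{PS18}, cf. \cite[Theorem~2.11]{Xu}}]
\label{theorem:PS}
Over an algebraically closed field of characteristic zero, the threefolds with non-Jordan group $\Bir(X)$ are, up to birational equivalence, the products $E\times\PP^2$ with $E$ an elliptic curve, and the products $Z\times\PP^1$ with $Z$ a minimal non-uniruled surface such that $\Aut^0(Z)\neq 0$.
\end{theorem}

Over a non-closed field the answer depends on arithmetic. E.\,Yasinsky \cite[Theorem~C]{Yasinsky} recently found it for real threefolds. He also obtained a necessary condition over fields $k$ such that every elliptic curve $E$ over $k$ satisfies $E[n]\subset E(k)$ for only finitely many~$n$: the threefold has to be a conic bundle over a torsor under an abelian surface \cite[Theorem~B]{Yasinsky}. In higher dimension, necessary conditions over algebraically closed fields were given in \cite{BZ} and \cite{SV} for conic bundles and fibrations into rational surfaces over a non-uniruled base.

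Our first goal is to remove the hypothesis that the field is algebraically closed from Theorem~\ref{theorem:PS}. Recall from \cite[\S23]{Mumford} that a N\'eron--Severi class $\mu$ on an abelian variety defines a homomorphism $\phi_\mu$ to the dual variety, and that the kernel $\cK(\mu)$ of $\phi_\mu$ carries an alternating pairing $e^\mu$, the commutator pairing of the theta group. We need a version with values in a torus.

\begin{definition}
Let $A$ be an abelian variety and $T$ an algebraic torus over $k$, and let $\widehat T$ be the character lattice of $T_{\bar k}$. Denote by $\NS(A,T)$ the group of Galois equivariant homomorphisms $\lambda\colon\widehat T\to\NS(A_{\bar k})$. Put $\cK(\lambda)=\bigcap_{\psi}\cK(\lambda(\psi))$, and for $x,y\in\cK(\lambda)$ define $e^\lambda(x,y)\in T(\bar k)$ by
$$
\psi\big(e^\lambda(x,y)\big)=e^{\lambda(\psi)}(x,y),\qquad \psi\in\widehat T.
$$
The pair $(A,T)$ is \emph{unbounded} if the elements $e^\lambda(x,y)$ have unbounded orders, where $\lambda$ runs over $\NS(A,T)$ and $x,y$ run over the torsion points of $A(k)\cap\cK(\lambda)$. It is \emph{unbounded away from $m$} if points of order coprime to $m$ suffice for this.
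\end{definition}

For instance, if $E$ is an elliptic curve and $\dim T=1$, then $(E,T)$ is unbounded exactly when $T=\Gm$ and $E[n]\subset E(k)$ for infinitely many $n$. We write $T_\delta$ for the torus $u^2-\delta v^2=1$, and $(f,g)$ for the Brauer class of the conic $u^2-fv^2=g$.

\begin{theorem}\label{theorem:dim-3}
Let $X$ be a threefold over a field $k$ of characteristic zero. The group $\Bir(X)$ is not Jordan if and only if $X$ is birational to a variety of one of the following types.
\begin{itemize}
\item[(I)] A product $Z\times\PP^1$, where $Z$ is a minimal non-uniruled surface such that $(\Aut^0(Z),T)$ is unbounded for some one-dimensional torus $T$.

\item[(II)] A conic bundle over a torsor $W$ under an abelian surface $A$, whose class $\alpha=(\delta,g)$, with $\delta\in k^*$ and $g\in k(W)^*$, is a non-zero element of $\Br(W)$. Here either
\begin{itemize}
\item[(a)] $(A,T_\delta)$ is unbounded away from $2$, or
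\item[(b)] $(A,T_\delta)$ is unbounded, and for every $j$ one can choose $g$ invariant under $D[2^j]$, where $D$ is the maximal divisible subgroup of $A(k)[2^\infty]$.
\end{itemize}

\item[(III)] A product $Y\times\PP^1$, where $Y$ is a conic bundle over a curve $W$ of genus one with Jacobian $E$, whose class $\alpha$ lies in $\Br(W)$. Here either
\begin{itemize}
\item[(a)] $E[n]\subset E(k)$ for infinitely many odd $n$, or
\item[(b)] $E[2^\infty]\subset E(k)$, and for every $j$ one can write $\alpha=(f,g)$ so that the divisors of $f$ and $g$ are invariant under $E[2^j]$.
\end{itemize}
\end{itemize}
\end{theorem}

If $k$ is algebraically closed, then type~(II) does not occur and $\alpha=0$ in type~(III), so that we are back to Theorem~\ref{theorem:PS}. The prime $2$ really does behave differently from the others, see Example~\ref{example:two}.

Most of the proof works in any dimension. Let $X\dasharrow Z$ be the maximal rationally connected fibration, where $Z$ is chosen to be a quasi-minimal model \cite[\S4]{PS14}; in dimension at most two this is the usual minimal model. Then $A_Z=\Aut^0(Z)$ is an abelian variety. Consider the points of $A_Z(k)$ whose action on $Z$ is induced by an element of $\Bir(X)$, and let $A_X\subset A_Z$ be the neutral component of their Zariski closure. We say that a torus \emph{acts on $X$} if it acts faithfully on some variety birational to~$X$.

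\begin{theorem}\label{theorem:any-dim}
Let $X$ be a variety over a field $k$ of characteristic zero such that $\dim X-\dim Z\le 2$.
\begin{itemize}
\item[(i)] If $\Bir(X)$ is not Jordan, then there is a torus $T$ acting on $X$ such that $(A_X,T)$ is unbounded.
\item[(ii)] If a torus $T$ acts on $X$ and $(A_X,T)$ is unbounded away from $6$, then $\Bir(X)$ is not Jordan. If $\dim T=1$, one can replace $6$ by $2$.
\end{itemize}
\end{theorem}

The proof also provides normal forms for these varieties, see Remark~\ref{remark:normal-forms}. By Example~\ref{example:two}, some restriction on primes in~(ii) is necessary. In dimension greater than three we do not determine the exact condition at the primes $2$ and $3$, but over the most familiar fields it plays no role.

\begin{corollary}\label{corollary:real}
Let $X$ be a variety over $k$.
\begin{itemize}
\item[(i)] Let $k=\RR$, and suppose that $\dim X\le 4$ or $\dim X-\dim Z\le 2$. Then $\Bir(X)$ is not Jordan if and only if $\mathrm{SO}_2$ acts on $X$ and complex conjugation acts non-trivially on $\NS((A_X)_{\CC})$.
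\item[(ii)] Let $k$ be algebraically closed of characteristic zero, and suppose that $\dim X-\dim Z\le 2$. Then $\Bir(X)$ is not Jordan if and only if $X$ is birational to a product with $\PP^1$ and $A_X\neq 0$.
\end{itemize}
\end{corollary}

In \S\ref{section:theta} we compare commutators in $\Bir(X)$ with the pairings $e^\lambda$. The two halves of Theorem~\ref{theorem:any-dim} occupy \S\ref{section:surfaces} and \S\ref{section:lifting}, and Theorem~\ref{theorem:dim-3} is deduced in \S\ref{section:threefolds}.

\smallskip
Everywhere below $k$ has characteristic zero, varieties are geometrically integral, and maps and tori are defined over $k$ unless another field is indicated. We put $\KK=k(Z)$ and $d=\dim X-\dim Z$, and denote by $S$ a smooth projective model of the generic fiber of $X\dasharrow Z$. If a torus $T$ acts on $X$, then it acts trivially on $Z$, and $X\dasharrow X/T$ is generically a $T$-torsor. For an abelian subvariety $A\subset A_Z$, the field $\KK$ is the function field of a torsor $W$ under $A_F$, where $F=\KK^A$. We call $W$ the \emph{generic orbit} of~$A$.

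\section{Theta groups}
\label{section:theta}

The results of this section hold for any $d$. They rest on the following facts.

\begin{theorem}\label{theorem:known}
There is a constant $J=J(X)$ such that every finite subgroup $G\subset\Bir(X)$ has the following properties.
\begin{itemize}
\item[(i)] It is generated by at most $J$ elements, and contains a nilpotent subgroup of class at most $2$ and index at most $J$ \textup{\cite[Theorem~2 and \S3.2]{Guld}}.
\item[(ii)] Its elements that act on $Z$ by points of $A_Z(k)$ form a subgroup of index at most~$J$ \textup{\cite[Lemma~2.6]{Xu}}.
\end{itemize}
\end{theorem}

To get~(ii), one applies the cited lemma to a $\QQ$-factorialization of $Z_{\bar k}$, which has the same group $\Aut^0$.

A \emph{Heisenberg pair} is a pair of elements $a,b\in\Bir(X)$ of finite order whose commutator $c=[a,b]$ commutes with both of them. It generates a finite group. Its \emph{order} is the order of~$c$. Since $[a^N,b^N]=c^{N^2}$, a sequence of pairs of unbounded order keeps this property when we raise all of its members to a fixed power.

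\begin{lemma}\label{lemma:pairs}
The group $\Bir(X)$ is not Jordan if and only if it contains Heisenberg pairs of unbounded order. These can be chosen to generate groups of prime power order that act on $Z$ by points of $A_X(k)$.
\end{lemma}
\begin{proof}
If $\langle a,b\rangle$ has a normal abelian subgroup of index $m$, then $c^{m^2}=1$. Conversely, suppose that the orders of all pairs divide $N$. If $G\subset\Bir(X)$ is finite and nilpotent of class at most $2$, then its quotient by the center is abelian, is killed by $N$, and has at most $J$ generators. So $\Bir(X)$ is Jordan by Theorem~\ref{theorem:known}(i). For the last assertion, project the pairs to suitable Sylow subgroups, and raise them to a fixed power using Theorem~\ref{theorem:known}(ii).
\end{proof}

Next we show that the commutator of a pair is visible on the base. Euler characteristics are used here in the same spirit as in \cite{ELW}.

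\begin{lemma}\label{lemma:pairing}
Let $A\subset A_Z$ be an abelian subvariety. There is a positive integer $N$ such that the following holds for every Heisenberg pair $a,b$ with commutator $c$ that acts on $Z$ by points $x,y\in A(k)$.
\begin{itemize}
\item[(i)] The group $\langle x,y\rangle$ contains $(\ZZ/n\ZZ)^2$, where $n$ is the order of $c^N$.
\item[(ii)] Let $T$ be a torus of dimension at most $2$, and let the order of $t\in T(k)$ divide the order of $c$. Then there is $\lambda\in\NS(A,T)$ such that $x,y\in\cK(\lambda)$ and $e^\lambda(x,y)=t^N$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $N_1=(d+1)!$, and let $\zeta$ be a root of unity whose order divides that of $c$. We claim that there is $\mu\in\NS(A_{\bar k})$ with $x,y\in\cK(\mu)$ and $e^\mu(x,y)=\zeta^{N_1}$.

To prove this, we pass to the geometric generic fiber over $F=\KK^A$. This does not change the N\'eron--Severi group, so we may assume that $k=\bar k$ and $Z=A$. Put $G=\langle a,b\rangle$. The element $c$ acts trivially on $A$. Choose a smooth projective $G$-equivariant model $V$ of $X/\langle c\rangle$ with a morphism $f\colon V\to A$. Its generic fiber is rationally connected of dimension~$d$. The eigenspaces of $c$ in $k(X)$ are $G$-invariant and one-dimensional over $k(V)$. Taking the reflexive hull of the subsheaf generated by a non-zero $G$-orbit in one of them, we get a $G$-linearized line bundle $L$ on $V$ on which $c$ acts by $\zeta$.

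Let $\chi(m)$ be the Euler characteristic of $L^m$ on the generic fiber of $f$. Then $\det Rf_*(L^m)$ is a $G$-linearized line bundle on $A$, and $c$ acts on it by $\zeta^{m\chi(m)}$. The polynomial $\chi$ has degree at most $d$, so
$$
1=\chi(0)=\sum_{m=1}^{d+1}(-1)^{m+1}\binom{d+1}{m}\chi(m).
$$
Hence $N_1$ is an integral combination of the numbers $m\chi(m)$, and there is a $G$-linearized line bundle on $A$ on which $c$ acts by $\zeta^{N_1}$. Its class is the required~$\mu$.

If $\zeta$ has the same order as $c$, then $z\mapsto(e^\mu(z,y),e^\mu(x,z))$ maps $\langle x,y\rangle$ onto $\langle\zeta^{N_1}\rangle^2$. This gives~(i) for any multiple $N$ of $N_1$.

For~(ii), apply the claim to $\zeta=\psi(t)$, where $\psi$ runs over a basis of $\widehat T$. We get a homomorphism $\lambda'\colon\widehat T\to\NS(A_{\bar k})$ with $x,y\in\cK(\lambda')$ and $e^{\lambda'}(x,y)=t^{N_1}$. Since $x$, $y$ and $t$ are $k$-points, all Galois conjugates of $\lambda'$ have the same properties. The orders of finite subgroups of $\GL_2(\ZZ)$ divide $24$. So the number of conjugates divides $24N_2$, where $N_2$ is the order of the image of the Galois group in $\Aut(\NS(A_{\bar k}))$. A multiple of their sum satisfies~(ii) with $N=24N_1N_2$.
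\end{proof}

In the other direction, one can change a commutator by twisting $X$ with a torsor. This is a variant of the construction of \cite{Zarhin}. We obtain lifts of finite order over $k$ from the symmetry of the torsor, as is done for line bundles in \cite[Proposition~2.6]{Yasinsky} following Mumford.

\begin{lemma}\label{lemma:twist}
Let $A\subset A_Z$ be an abelian subvariety, and $T$ a torus. There is a positive integer $N$ with the following property. Let $\lambda\in\NS(A,T)$, and let $x,y\in A(k)\cap\cK(\lambda)$ be torsion points. Suppose that $a,b\in\Bir(X)$ have finite order, commute with an action of $T$ on~$X$, act on $Z$ by $2x$ and $2y$, and satisfy $[a,b]\in T(k)$. Then there are $a',b'$ with the same properties such that
$$
[a',b']=[a,b]\cdot e^\lambda(x,y)^N.
$$
\end{lemma}
\begin{proof}
Let $n$ be the degree of the splitting field of $T$; it kills $H^1(\KK,T)$. For $\mu\in\NS(A_{\bar k})$, the pull-back of the Poincar\'e bundle by $(\mathrm{id},\phi_\mu)$ is a symmetric line bundle of class $2\mu$, rigidified at the origin. It depends on $\mu$ additively and Galois equivariantly. Therefore $n\lambda$ defines a symmetric rigidified $T$-torsor $L\to A$ over $k$ of class $2n\lambda$, which is an $n$-th power of another torsor. Let $\iota$ be the $T$-equivariant involution of $L$ that covers $-1$ and is trivial over the origin.

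Over $\bar k$, choose a $T$-equivariant automorphism $g$ of $L$ covering the translation by $x$, and put $s_x=g\iota g^{-1}\iota$. Since $g$ is unique up to $T(\bar k)$, the element $s_x$ does not depend on $g$, and thus is defined over $k$. The element $\iota g^{-1}\iota$ also covers the translation by $x$, so it commutes with~$g$. If $mx=0$, then $g^m\in T(\bar k)$, and hence $s_x^m=g^m\iota g^{-m}\iota=1$. Define $s_y$ similarly. Then $[s_x,s_y]=e^\lambda(x,y)^{8n}$.

Let $W$ be the generic orbit of $A$. A closed point of $W$ with geometric points $w_1,\dots,w_r$ gives a morphism $\pi\colon W\to A_F$, $\pi(w)=\sum(w-w_i)$. The translation by $2x$ and the automorphism $s_x^r$ define an automorphism of finite order of $Q=\pi^*L$, and the same holds for $y$. Together with $a$ and $b$, they give selfmaps $a'$ and $b'$ of the contracted product $(X\times_W Q)/T$. Since $Q$ is trivial at the generic point of $W$, this product is $T$-equivariantly birational to $X$ over $Z$. The required formula holds with $N=8nr^2$.
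\end{proof}

\begin{corollary}\label{corollary:twist}
Let $\lambda_i\in\NS(A,T)$, and let $x_i,y_i\in A(k)\cap\cK(\lambda_i)$ be torsion points such that the orders of $e^{\lambda_i}(x_i,y_i)$ are unbounded. Suppose that for a fixed $q\ge1$ each group $\langle qx_i,qy_i\rangle$ is contained in the image of a finite abelian subgroup of $\Bir(X)$ that commutes with an action of $T$. Then $\Bir(X)$ is not Jordan.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lemma:twist} to $qx_i$ and $qy_i$, and then use Lemma~\ref{lemma:pairs}.
\end{proof}

\section{Geometrically rational surfaces}
\label{section:surfaces}

Our aim here is Theorem~\ref{theorem:any-dim}(i), so from now on $d\le 2$. Let $S'\to C$ be a relatively minimal conic bundle over a conic, and let $\beta\in\Br(\KK(C))$ be the class of its generic fiber. Its discriminant $\Delta\subset C$ is the ramification locus of $\beta$, and $\deg\Delta=8-K_{S'}^2$. We will use a part of the classification of Sarkisov links.

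\begin{theorem}[{\cite[Theorems~2.5 and~2.6]{Iskovskikh}}]
\label{theorem:links}
Suppose that $K_{S'}^2\in\{2,4\}$ or $K_{S'}^2\le0$. Then every relatively minimal conic bundle whose total space is birational to $S'$ is obtained from $S'\to C$ by a chain of isomorphisms, elementary transformations in smooth fibers, and, if $K_{S'}^2>0$, exchanges of the two conic bundle structures on a del Pezzo surface of Picard rank~$2$.
\end{theorem}

In particular, $\deg\Delta$ is bounded on a given birational class. As in \cite[\S2]{PS18}, this controls the action on the base of a conic bundle. Tori are produced by the next lemma, cf. \cite[Lemma~5.2]{Serre} and \cite[\S3]{Xu}.

\begin{lemma}\label{lemma:torus}
There is a positive integer $N_0$ with the following property. Let $V$ be a smooth conic or a del Pezzo surface over a field $L$ in which $k$ is algebraically closed. Let a finite group $G$ act on $V$ by semilinear automorphisms that are trivial on $k$, and let $c\in G$ be a central element acting trivially on $L$. Then there is a torus $T$ over $k$ and a faithful action of $T_L$ on $V$ commuting with $G$, such that $c^{N_0}$ acts as an element of $T(k)$.
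\end{lemma}
\begin{proof}
The space $H=H^0(V,-3K_V)$ embeds $V$ into a projective space. The minimal polynomial of $c$ on $H$ has coefficients algebraic over $k$, hence lying in $k$. Thus the algebra $k[c]\subset\End(H)$ is \'etale over $k$, and $L\otimes_k k[c]$ embeds into $\End(H)$. The torus $R=(\mathrm{R}_{k[c]/k}\Gm)/\Gm$ acts faithfully on the projective space. It commutes with $G$, because $c$ is central.

Let $R_V\subset R_L$ be the stabilizer of $V$. Like every algebraic subgroup of $R_L$, it is defined over~$k$. Only finitely many Hilbert polynomials occur for $V$. Looking at the Hilbert point of $V$ in an eigenbasis of $c$, we see that $R_V$ is cut out in the diagonal torus by binomial equations of bounded degree. So the number of its components is bounded. Take for $T$ the neutral component. It acts faithfully on $V$, since $V$ spans the projective space.
\end{proof}

A torus is \emph{simple} if it is non-trivial and has no proper non-trivial subtori over~$k$.

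\begin{proposition}\label{proposition:sequence}
Suppose that $\Bir(X)$ is not Jordan. Then there are a simple torus $T$ of dimension at most $2$, Heisenberg pairs $a_i,b_i$ as in Lemma~\textup{\ref{lemma:pairs}}, and elements $t_i\in T(k)$ whose orders divide the orders of these pairs and tend to infinity. Moreover, the groups $G_i=\langle a_i,b_i\rangle$ satisfy one of the following.
\begin{itemize}
\item[(A)] Each $G_i$ commutes with an action of $T$ on $X$.
\item[(B)] One has $d=2$ and $\dim T=1$. Each $G_i$ preserves a conic bundle $S\dasharrow C_i$ and commutes with a faithful action of $T_\KK$ on $C_i$. The class of the generic fiber is unramified outside the fixed points of $T_\KK$.
\end{itemize}
\end{proposition}
\begin{proof}
Start with the pairs given by Lemma~\ref{lemma:pairs}. We will freely pass to subsequences and raise the pairs to fixed powers. The commutators $c_i$ act trivially on $Z$, so $d\ge1$. After a $G_i$-equivariant Minimal Model Program over $Z$, the generic fiber becomes a conic, a del Pezzo surface, or a conic bundle over a conic~$C_i$.

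In the first two cases Lemma~\ref{lemma:torus} gives a torus $T_i$ as in~(A), and we may assume that $t_i=c_i$ lies in $T_i(k)$. In the third case, suppose first that the orders of $c_i$ on $C_i$ are bounded. Then we may assume that $c_i$ acts trivially on $C_i$, and we reach the same conclusion by applying Lemma~\ref{lemma:torus} over $\KK(C_i)$. Otherwise we apply it to $C_i$. We get a one-dimensional torus $T_i$ acting on $C_i$, and may assume that $c_i$ acts on $C_i$ as an element $t_i\in T_i(k)$ whose order tends to infinity. The ramification locus is $t_i$-invariant and has bounded degree. So for large $i$ it consists of fixed points of $T_i$, as in~(B).

It remains to make the tori simple and equal to each other. If $T_i$ is not simple, then it has one-dimensional subtori $T'$ and $T''$ such that $T'\times T''\to T_i$ is an isogeny of degree at most~$2$. Hence there is an isogeny $T_i\to T'\times T''$ of degree at most $4$. Replace $t_i$ by the component of its image that has larger order, and $T_i$ by the corresponding subtorus. Now $T_i$ is simple, and $\NS(A_X,T_i)\neq0$ for large $i$ by Lemma~\ref{lemma:pairing}(ii). Thus $\widehat T_i$ embeds into $\NS((A_X)_{\bar k})$, and $T_i$ is split by a fixed finite Galois extension of $k$. There are only finitely many such tori of dimension at most~$2$.
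\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:any-dim}(i)}]
Take $T$ from Proposition~\ref{proposition:sequence}. By Lemma~\ref{lemma:pairing}(ii), both $(A_X,T)$ and $(A_Z,T)$ are unbounded. We only have to check that $T$ acts on $X$ in case~(B). Let $S'\to C_i$ be a relatively minimal model. Geometrically, it is a blow up of a Hirzebruch surface at no more than two points, which lie over distinct fixed points of $T$. So it is a toric surface, and its torus maps onto $T$. Therefore the preimage of $T_\KK$ under $\Aut^0(S')\to\Aut(C_i)$ surjects onto $T_\KK$, and so does a maximal $\KK$-torus of this preimage. The latter contains a one-dimensional subtorus isogenous to $T_\KK$, and isogenous one-dimensional tori are isomorphic.
\end{proof}

\section{Lifting translations}
\label{section:lifting}

We turn to Theorem~\ref{theorem:any-dim}(ii). Here we know only that a dense set of points of $A_X$ lifts to $\Bir(X)$, whereas Corollary~\ref{corollary:twist} asks for finite groups of lifts that commute with a torus.

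If the splitting field of a torus $T$ has degree $n$, then $H^1(L,T)$ embeds into $H^2(L,T[n])$ for every field $L\supset k$. We call a $T$-torsor over a function field \emph{unramified} on a smooth model if its class in $H^2$ has no residues along the prime divisors of this model. The same term is used for conics and their classes in $H^2(L,\mu_2)$. Recall that $H^1(L,T_\delta)$ is the subgroup of $\Br(L)$ formed by the classes $(\delta,g)$.

\begin{lemma}\label{lemma:descent}
Let an abelian variety $A$ over a field $F\supset k$ act on a smooth connected $F$-scheme $U$ of finite type, and let $\Gamma\subset A(F)$ be a finite subgroup. If $|\Gamma|$ is coprime to the degree of the splitting field of $T$, then every $T$-torsor over $F(U)$ unramified on $U$ descends to $F(U)^\Gamma$. If $|\Gamma|$ is odd, the same holds for conics.
\end{lemma}
\begin{proof}
Let $M$ be $T[n]$ or $\mu_2$, respectively. By purity, the class in question comes from $H^2(U,M)$. Since $A$ is connected, $\Gamma$ acts trivially on $H^*(U_{\bar F},M)$, and hence on the graded pieces of the Hochschild--Serre filtration of $H^2(U,M)$. As $|\Gamma|$ is coprime to $|M|$, it acts trivially on $H^2(U,M)$. So the class $\alpha$ of the torsor or conic is $\Gamma$-invariant. The composition of corestriction to $F(U)^\Gamma$ and restriction multiplies $\alpha$ by a divisor of $|\Gamma|$. Thus $\alpha$ is the restriction of a multiple of its corestriction. In the case of a conic, this multiple is a $2$-torsion Brauer class. Its index does not change in an extension of odd degree, so it is again the class of a conic.
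\end{proof}

\begin{remark}\label{remark:etale}
Let $W$ be a torsor under $A$, and let $U\to W$ be a connected \'etale Galois cover of degree $q$. Then the action of $A$ on $W$ through multiplication by $q$ lifts to an action on $U$ that commutes with the Galois group. Indeed, over $\bar F$ the components of $U$ are isogeny covers of degree dividing $q$, so the lift exists. It is unique because $A$ is connected, and this gives both the descent to $F$ and the commutation.
\end{remark}

In the rest of this section $W$ is the generic orbit of $A_X$, and $\Lambda\subset A_X(k)$ is the dense subgroup of points induced by $\Bir(X)$. For $x\in\Lambda$ the pull-back $x^*S$ is birational to $S$ over~$\KK$. Since $A_X$ acts transitively on $W$, we have the following principle:
\begin{equation}\label{eq:empty}
\text{a finite $\Lambda$-invariant set of prime divisors of $W$ is empty.}
\end{equation}

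\begin{lemma}\label{lemma:unramified}
A conic or a $T$-torsor over $\KK$ that has a $k(X)$-point is unramified on~$W$.
\end{lemma}
\begin{proof}
Let $M$ be as above. The prime divisors $B\subset W$ along which some class in the kernel of $H^2(\KK,M)\to H^2(k(X),M)$ is ramified form a $\Lambda$-invariant set. For all but finitely many $B$, the variety $S$ extends to a smooth family with geometrically integral fibers over the generic point of $B$. Then the valuation of $B$ extends to $k(X)$ with ramification index one, and its residue field is algebraically closed in the new residue field. So the group of residues $H^1(F(B),M(-1))$ injects into the corresponding group upstairs, and $B$ is not in our set. Now use~\eqref{eq:empty}.
\end{proof}

Conic bundles with many degenerate fibers require a finer invariant. Let $S'\to C$ be a relatively minimal conic bundle over $\KK$ with $\deg\Delta\ge4$. Let $B\subset W$ be a prime divisor, and $R$ the completion of its local ring. Consider the conditions:
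\begin{enumerate}
\item the splitting field of $\Pic(S'_{\bar\KK})$ is unramified over $B$;
\item all cross-ratios of geometric points of $\Delta$ are units at the places over $B$.
\end{enumerate}
If they hold, then $C$ has a unique smooth projective model over $R$ in which the closure of $\Delta$ is \'etale: over an unramified extension one sends three points of $\Delta$ to $0,1,\infty$, and then descends. We say that $B$ is \emph{good} for $S'\to C$ if (1) and (2) hold, and also
\begin{enumerate}
\item[(3)] the class $\beta$ is unramified along the special fiber of this model.
\end{enumerate}
All but finitely many divisors are good.

\begin{lemma}\label{lemma:good}
If $\deg\Delta\ge4$ is even, then the set of good divisors depends only on the birational class of the surface $S'$ over $\KK$.
\end{lemma}
\begin{proof}
We go through the links of Theorem~\ref{theorem:links}. An elementary transformation preserves $C$, $\beta$ and the Galois set of components of degenerate fibers. These components and the canonical class span $\Pic(S'_{\bar\KK})\otimes\QQ$, so (1)--(3) are preserved. The two conic bundles on a del Pezzo surface of degree $2$ are exchanged by the Geiser involution.

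Thus we may assume that $S'$ is an intersection of two quadrics in $\PP^4$; see \cite[\S8.6]{Dolgachev} for its geometry. The pencil of quadrics contains five cones $Q_0,\dots,Q_4$, and each cone gives two conic bundles whose fibers add up to $-K_{S'}$. Our two bundles come from one cone, say $Q_0$, which is therefore defined over $\KK$. For $i\neq0$, the reflection with center at the vertex of $Q_i$ is an automorphism of $S'$ over the field of definition of $Q_i$, and it exchanges these two bundles. Hence (1) and (2) hold for one bundle if and only if they hold for the other. Suppose that they hold, and extend scalars to the fraction field of~$R$.

Over an unramified Galois extension $R'$ of $R$, the surface $S'$ is the blow up of five points $p_0,\dots,p_4$ on a smooth plane conic. One of the bundles given by $Q_i$ is the projection from~$p_i$. Its degenerate fibers have the same cross-ratios as the four points $p_j$, $j\neq i$, on the conic. By~(2), we can identify the conic with $\PP^1$ so that $p_1,\dots,p_4$ have distinct reductions.

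Suppose that $p_0$ has the same reduction as one of these points, say $p_1$. Then the cross-ratios attached to $Q_i$ are all units for $i=0,1$, but not for $i=2,3,4$. The Galois group of the complete field preserves this property and fixes $Q_0$. So it fixes $Q_1$. The two bundles are then isomorphic over this field, and (3) holds for both or for neither.

Suppose that the five reductions are distinct. Embedding $\PP^1_{R'}$ into $\PP^2_{R'}$ as a conic and blowing up the five sections, we extend $S'$ to a smooth family of del Pezzo surfaces over~$R'$. Such an extension is unique: any five disjoint lines can be contracted to give $\PP^2_{R'}$, and four of the resulting sections form a projective frame. So the family descends to $R$. Both conic bundles extend to it, and on the special fiber they are generically smooth with four distinct degenerate fibers. Hence both satisfy~(3).
\end{proof}

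\begin{proposition}\label{proposition:lift}
Let a non-trivial torus $T$ act on $X$. Put $m=2$ if $\dim T=1$, and $m=6$ if $\dim T=2$. There is $q\ge1$ such that for every finite subgroup $\Gamma\subset A_X(k)$ of order coprime to $m$, the group $q\Gamma$ is the image of a finite abelian subgroup of $\Bir(X)$ that commutes with some action of $T$.
\end{proposition}
\begin{proof}
The order of $\Gamma$ is coprime to the degree of the splitting field of $T$. If $\dim T=d$, then $S$ is birational to a $T$-torsor. This torsor is unramified by Lemma~\ref{lemma:unramified}, and descends to $\KK^\Gamma$ by Lemma~\ref{lemma:descent}. So $\Gamma$ itself acts on $X$ and commutes with $T$.

Otherwise $d=2$ and $T=T_\delta$. The quotient of $S$ by $T$ is birational to a conic $C$, and $S$ has a $T$-equivariant relatively minimal model $S'\to C$ with class $\beta=(\delta,f)$. The degree of the discriminant $\Delta$ is even. Indeed, if $\delta$ is a square, then $\Delta$ is empty. If it is not, then $\Delta$ consists of the points of odd multiplicity in $\dv f$, except for those whose residue field contains $\sqrt\delta$, and the latter have even degree.

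\emph{Case $\deg\Delta=0$.} Since $\Br(\KK)\to\Br(C)$ is surjective, $\beta$ comes from a class $\beta_0\in\Br(\KK)$. Over $\KK(\sqrt\delta)$ this class is split by $C$, so it becomes either $0$ or $[C]$. Adding $[C]$ to $\beta_0$ if necessary, we may assume that $\beta_0$ is the class of a $T$-torsor $P$. Thus $S$ is birational to $C\times P$. Both factors descend to $\KK^\Gamma$ by Lemmas~\ref{lemma:unramified} and~\ref{lemma:descent}.

\emph{Case $\deg\Delta=2$.} Two distinct geometric sections of $S'\to C$ satisfy $s_1^2+s_2^2\ge-2$. So a section with self-intersection at most $-2$ would be defined over $\KK$, which is impossible. Hence $S'$ is a del Pezzo surface of degree $6$. Contracting its two $(-1)$-sections, we get a form of $\PP^1\times\PP^1$. It is a Weil restriction $\mathrm{R}_{L/\KK}Q$ of a conic $Q$ over a quadratic \'etale algebra $L$, and it determines the pair $(L,Q)$. The general orbits of $T$ have bidegree $(1,1)$, so $T$ acts non-trivially on both geometric factors. Therefore $Q$ is birational to a $T_L$-torsor.

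If $L$ or $Q$ is split, then $S$ is birational to a product of a conic and a $T$-torsor, and we argue as in the previous case. Otherwise $\mathrm{R}_{L/\KK}Q$ is a del Pezzo surface of degree $8$ and Picard rank $1$ without $\KK$-points. By a theorem of A.\,Trepalin \cite{Trepalin}, two such surfaces are birational only if they are isomorphic. So the set of divisors of $W$ over which $L$ or $Q$ ramifies is $\Lambda$-invariant. By~\eqref{eq:empty}, the normalization $U$ of $W$ in $L$ is \'etale over $W$, and $Q$ is unramified on $U$. Let $A_X$ act on $U$ as in Remark~\ref{remark:etale}. By Lemma~\ref{lemma:descent}, the action of $\Gamma$ on $L$ lifts to a semilinear action on $Q$ that commutes with~$T$. It induces the required action on $\mathrm{R}_{L/\KK}Q$, with $q=2$.

\emph{Case $\deg\Delta\ge4$.} By Lemma~\ref{lemma:good} and~\eqref{eq:empty}, all prime divisors of $W$ are good. By~(1) and purity of the branch locus, the normalization $U_0$ of $W$ in the splitting field $L$ of $\Delta$ is an \'etale Galois cover. Denote its group by $H$, and the field of constants of $U_0$ by $F'$. Choose a coordinate on $C_L$ in which three points of $\Delta$ are $0,1,\infty$. By~(2), the coordinates of the other points have neither zeros nor poles on $U_0$, and so lie in $F'$. It follows that $H$ acts on the coordinate by fractional linear substitutions with coefficients in $F'$. Put
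$$
U=\big(U_0\times_{F'}(\PP^1_{F'}\setminus\Delta)\big)/H.
$$
This is a smooth scheme with function field $\KK(C)$, and $\beta$ is unramified on it by~(3). By Remark~\ref{remark:etale}, the group $A_X$ acts on $U$ through the first factor, covering multiplication by $q=|H|$. By Lemma~\ref{lemma:descent}, the $T$-torsor $\beta$ descends to $\KK(C)^\Gamma$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:any-dim}(ii)}]
Combine Proposition~\ref{proposition:lift} with Corollary~\ref{corollary:twist}.
\end{proof}

\begin{remark}\label{remark:normal-forms}
We have seen that if a non-trivial torus $T$ acts on $X$, then $S$ is birational to one of the following: a $T$-torsor unramified on $W$; a product of such a torsor and an unramified conic; the Weil restriction of an unramified $T$-torsor from an \'etale double cover of~$W$; an unramified $T$-torsor over a scheme $U$ as in the last case above. Conversely, suppose that $S$ has one of these forms over the generic orbit of some abelian subvariety $A\subset A_Z$. Then the same argument lifts a fixed multiple of every point of $A(k)$ of order coprime to $6$. If $k=\RR$ or $k=\bar k$, such points are dense, so that $A\subset A_X$. This turns Corollary~\ref{corollary:real} into a list.
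\end{remark}

\begin{proof}[Proof of Corollary~\textup{\ref{corollary:real}}]
Over an algebraically closed field all tori are split, and $(A,\Gm)$ is unbounded away from $6$ for any $A\neq0$. This gives~(ii).

Let $k=\RR$, and suppose that $\Bir(X)$ is not Jordan. By Lemmas~\ref{lemma:pairs} and~\ref{lemma:pairing}(i), which hold for any $d$, the group $A_X(\RR)$ contains $(\ZZ/n\ZZ)^2$ for some $n>2$. Hence $\dim A_X\ge2$, and $d\le2$ also in the case $\dim X\le4$. The torus found in \S\ref{section:surfaces} is simple and has real points of arbitrarily large finite order. So it is $\mathrm{SO}_2$, and the group $\NS(A_X,\mathrm{SO}_2)$ of anti-invariant classes is non-zero.

Conversely, let $\lambda\neq0$ be an anti-invariant class. Write $A_X(\CC)=V/\Pi$, and let $V^+\subset V$ be the fixed subspace of the conjugation $\sigma$. Conjugation sends the class with Riemann form $\omega$ to the one with form $-\sigma^*\omega$. Thus the form $\omega$ of $\lambda$ satisfies $\sigma^*\omega=\omega$, and $V^+$ is orthogonal to $iV^+$. Since $\omega(iu,iv)=\omega(u,v)$, there are $u,v\in\Pi\cap V^+$ with $\omega(u,v)\neq0$. For a large prime $p$, the real points $u/p$ and $v/p$ lie in $\cK(p\lambda)$, and $e^{p\lambda}(u/p,v/p)$ has order~$p$. So Theorem~\ref{theorem:any-dim}(ii) applies.
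\end{proof}

\section{Threefolds}
\label{section:threefolds}

To obtain Theorem~\ref{theorem:dim-3}, it remains mainly to deal with $2$-groups. We begin with the easier implication.

\begin{lemma}\label{lemma:sufficient}
If $X$ is of type \textup{(I)}, \textup{(II)} or \textup{(III)}, then $\Bir(X)$ is not Jordan.
\end{lemma}
\begin{proof}
In each case we check the hypothesis of Corollary~\ref{corollary:twist}. In type~(I) the threefold is birational to $Z\times T$, and $\Aut^0(Z)$ acts on the first factor. In types (II)(a) and (III)(a), groups of translations of odd order lift by Lemma~\ref{lemma:descent}. For type~(III) we use the torus $\Gm$ acting on the factor $\PP^1$.

In type (II)(b) we may assume that (II)(a) fails. Then the pairings are unbounded on $A(k)[2^\infty]$, and hence on its finite index subgroup $D$. If $g$ is $D[2^j]$-invariant, then $D[2^j]$ acts on the variety $u^2-\delta v^2=g$, fixing $u$ and $v$, and commutes with $T_\delta$.

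In type (III)(b), a translation by $z\in E[2^j]$ multiplies $f$ and $g$ by constants $\varepsilon_1(z)$ and $\varepsilon_2(z)$, where $\varepsilon_1$ and $\varepsilon_2$ are characters. The surface $Y$ is birational to $fu_1^2+gu_2^2=1$. Let $z$ act on $k(W)$ as the translation by $2z$, and send $u_l$ to $\varepsilon_l(z)^{-1}u_l$. This is a birational action of $E[2^j]$ on $Y$, so we can take $q=2$.
\end{proof}

In the next two lemmas $X$ is a threefold with non-Jordan group $\Bir(X)$, and $T$, $G_i$ and $t_i$ are as in Proposition~\ref{proposition:sequence}. We know from \S\ref{section:surfaces} that $T$ acts on $X$, and that $(A_X,T)$ and $(A_Z,T)$ are unbounded.

\begin{lemma}\label{lemma:base-surface}
If $\dim Z=2$, then $X$ is of type \textup{(I)} or \textup{(II)}.
\end{lemma}
\begin{proof}
We have $T=T_\delta$, and the conic $S$ has class $\alpha=(\delta,g)$. If $\alpha=0$, we get type~(I). Let $\alpha\neq0$, so that $T$ is not split. The Galois group acts trivially on the N\'eron--Severi group of an elliptic curve. Hence $A=A_X$ is a surface, and $Z=W$ is a torsor under it. By Lemma~\ref{lemma:unramified} and purity, $\alpha\in\Br(W)$.

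Suppose that (II)(a) fails. By Lemma~\ref{lemma:pairing}(ii), almost all $G_i$ are $2$-groups. Because of the elements $t_i$, the group $T(k)$ contains all of $T[2^\infty]\cong\QQ_2/\ZZ_2$. Since $T$ is not split, this implies $\sqrt{-1}\notin k$. So the Weil pairing of a polarization vanishes on the Tate module $M$ of~$D$, and $M$ has rank at most $2$. After raising the pairs to a fixed power, we may assume that the groups $G_i$ act on $W$ through $D$. By Lemma~\ref{lemma:pairing}(i), the rank of $M$ equals $2$, and every $D[2^j]$ lies in the image of some $G_i$.

Choose a basis of $M$, and let $x_j,y_j$ be the corresponding basis of $D[2^j]$. The pairing $e^\lambda$ on $D\cap\cK(\lambda)$ is obtained by evaluating the $2$-adic Riemann form of $\lambda$ on lifts to $M\otimes\QQ_2$. Since these pairings are not all trivial, the Riemann form of some $\lambda_0\in\NS(A,T)$ is non-zero on~$M$. Thus there is $s\ge0$ such that $e^{2^l\lambda_0}(x_l,y_l)$ has order $2^{l-s}$ for all $l\ge s$. Let $N$ be the constant of Lemma~\ref{lemma:twist}, and put $h=s+v_2(N)$.

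Take a large $j$, and elements $a,b$ of some $G_i$ that act on $W$ by $x_j,y_j$. We are in case~(A), so they commute with an action of $T$. An element of finite order that commutes with $T$ and acts trivially on $W$ is a torsion point of $T(\KK)$, and so lies in $T(k)$. This applies to $[a,b]$ and to $a^{2^j}$, and hence $[a,b]^{2^j}=1$. Put $l=j-h+1$. The elements $a^{2^h}$ and $b^{2^h}$ act on $W$ by $2x_l$ and $2y_l$, and the order of their commutator divides $2^{j-2h}$. By the choice of $h$, this commutator is a power of $e^{2^l\lambda_0}(x_l,y_l)^N$. Applying Lemma~\ref{lemma:twist} to a suitable multiple of $2^l\lambda_0$, we get commuting lifts $a',b'$ of $x_{j-h},y_{j-h}$ that have finite order and commute with~$T$.

The torsion subgroup of $T(k)$ is $2$-divisible. So, multiplying $a'$ and $b'$ by its elements, we can make their orders equal to $2^{j-h}$. Then the $T$-torsor $\alpha$ descends to the field of invariants of $D[2^{j-h}]$. As $j$ is arbitrary, (II)(b) holds.
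\end{proof}

\begin{lemma}\label{lemma:base-curve}
If $\dim Z=1$, then $X$ is of type \textup{(III)}.
\end{lemma}
\begin{proof}
Here $A_X=E$ is an elliptic curve, and $Z=W$ is a torsor under it. Since $T$ is simple and $\NS(E,T)\neq0$, we have $T=\Gm$. So $X$ is birational to $Y\times\PP^1$, where $Y$ is a conic bundle over $W$. Its class $\alpha$ generates the kernel of $\Br(\KK)\to\Br(k(X))$, and lies in $\Br(W)$ by Lemma~\ref{lemma:unramified}.

Suppose that (III)(a) fails. By Lemma~\ref{lemma:pairing}(i), almost all $G_i$ are $2$-groups, and their images contain $E[2^j]$ with $j$ tending to infinity. Thus $E[2^\infty]\subset E(k)$, and $k$ contains all roots of unity of $2$-power order. If $\alpha=0$, take $f=g=1$. Otherwise let $\mathcal A$ be the quaternion division algebra over $\KK$ with class~$\alpha$.

We claim that the action of $G_i$ on $\KK$ extends to $\mathcal A$. In case~(A), the group $G_i$ acts on the quotient of $S$ by $\Gm$. This is a conic whose class generates the same kernel as $\alpha$, and thus equals~$\alpha$. In case~(B) we have $C_i\cong\PP^1$, with a coordinate $t$ in which the fixed points are $0$ and $\infty$. A smooth projective model of $S$ has no $\KK$-points, because $\alpha\neq0$. So a relatively minimal model over $C_i$ has no singular fibers over $0$ and $\infty$. The class of its generic fiber is therefore unramified on $\PP^1$, hence constant, hence equal to $\alpha$. Thus $G_i$ acts on $\mathcal A\otimes\KK(t)$, and preserves the $t$-adic valuation of the center. The reduced norm extends this valuation to a $G_i$-invariant valuation of $\mathcal A\otimes\KK(t)$ with residue algebra $\mathcal A$. This proves the claim.

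Let $G$ be the image of $G_i$ in the automorphism group of the ring $\mathcal A$, and let $G_0\subset G$ be the subgroup acting trivially on $\KK$. An automorphism of order $4$ of a conic over $\KK$ has rational fixed points, since they are distinguished by the eigenvalues $\pm\sqrt{-1}$ (cf.~\cite{BZ}). So $G_0$ is killed by $2$. After squaring the pairs we may assume that $G$ is abelian.

The space of pure quaternions in $\mathcal A$ is an orthogonal sum of $G$-invariant eigenspaces $V_\varepsilon$, where $\varepsilon\colon G_0\to\{\pm1\}$. Extend $\varepsilon$ to a character $\tilde\varepsilon\colon G\to k^*$. By Galois descent for the group $G/G_0$, the space $V_\varepsilon$ is spanned by the $\KK^G$-subspace on which $G$ acts through $\tilde\varepsilon$. Ratios of scalar products of vectors of this subspace lie in $\KK^G$, so it has an orthogonal basis. We conclude that there are two orthogonal non-zero pure quaternions that are eigenvectors of~$G$. Their squares $f,g\in\KK^*$ have $G$-invariant divisors, and $\alpha=(f,g)$. Hence (III)(b) holds.
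\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:dim-3}}]
One implication is Lemma~\ref{lemma:sufficient}. Suppose that $\Bir(X)$ is not Jordan. Then $A_X\neq0$ by Lemmas~\ref{lemma:pairs} and~\ref{lemma:pairing}(i), so $\dim Z\ge1$. Also $\dim Z\le2$, because the commutators of the pairs in Lemma~\ref{lemma:pairs} act trivially on $Z$. It remains to apply Lemmas~\ref{lemma:base-surface} and~\ref{lemma:base-curve}.
\end{proof}

The next example shows that the condition on $\alpha$ in (III)(b) cannot be omitted.

\begin{example}\label{example:two}
Let $E$ be an elliptic curve $y^2=p(x)$ over $\QQ$ without complex multiplication. With independent variables $\xi$ and $s$, put
$$
k_0=\QQ(E[2^\infty]),\qquad k_1=k_0(\xi),\qquad k=k_1(s),\qquad \delta=p(\xi).
$$
Let $Y\to E_k$ be a conic bundle with the unramified class $\alpha=(\delta,s(x-\xi))$, and put $X=Y\times\PP^1$. We claim that $\Bir(X)$ is Jordan. The field $k_0$ is a pro-$2$ extension of a number field and is ramified at finitely many primes. So $k$ contains finitely many roots of unity of odd order, and (III)(a) fails.

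Suppose that $\alpha=(f,g)$, where $\dv f$ and $\dv g$ are invariant under $\Gamma=E[4]$. The class $\alpha$ has residue $\delta$ at $s=0$. Using $(f,g)=(g,f)=(-fg,g)$ and multiplying by even powers of~$s$, we may assume that $f$ and $g/s$ are units at $s=0$. Then $f$ reduces to $\delta$ modulo squares. The reduction $h\in k_1(E)$ of $g/s$ has a $\Gamma$-invariant divisor and satisfies $(\delta,h)=(\delta,x-\xi)$.

Let $\sigma$ be the involution of $k'=k_1(\sqrt\delta)$ over $k_1$. The group $E(k')/E(k_0)\cong\End(E)=\ZZ$ is generated by $P=(\xi,\sqrt\delta)$, and $\sigma$ acts on it by $-1$. Call a divisor on $E_{k'}$ even or odd according to the image of the sum of its points in this group. Since $h/(x-\xi)$ is a norm from $k'(E)$, we have $\dv h=B+\sigma B$, where $B$ is linearly equivalent to $(P)-(0)$. Two solutions $B$ of this equation differ by a divisor of the form $B'-\sigma B'$, so all of them are odd.

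Now let $O$ be an orbit of $\Gamma\times\Gal(\bar k_1/k_1)$ in $E(\bar k_1)$. Let $m$ be its multiplicity in $\dv h$, and $B_O$ the part of $B$ supported on $O$. If $\Gal(\bar k_1/k')$ has two orbits on $O/\Gamma$, we can replace $B_O$ by $m$ times the preimage of one of them. The sum of the $\Gamma$-orbit of a point $w$ is $4\cdot(4w)$, so this divisor is even. Otherwise $B_O$ has degree $8m$ on each $\Gamma$-orbit in $O$. Its sum then equals $2m\sum_{z\in 4O}z$ modulo $\Gamma$, and it is even again. We have found an even solution, which is a contradiction. So (III)(b) fails too, and $\Bir(X)$ is Jordan.

On the other hand, the divisible group $E[2^\infty]$ acts unipotently, hence trivially, on $H^2(E_k,\mu_2)$. It therefore preserves $\alpha$, and $A_X=E$. Thus $\Gm$ acts on $X$ and $(A_X,\Gm)$ is unbounded, so the converse of Theorem~\ref{theorem:any-dim}(i) is false.
\end{example}

The bound $d\le2$ enters our arguments through the birational geometry of surfaces, and they do not extend to fibers of arbitrary dimension. The first thing one would need is an answer to the following, which over algebraically closed fields is a part of \cite[Conjecture~1.7]{Xu}.

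\begin{question}
Does a non-trivial torus act on every variety $X$ such that $\Bir(X)$ is not Jordan?
\end{question}

\end{document}
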